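\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
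\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Shimura varieties of higher rank in characteristic $p$]{The Higgs field characterizes Shimura varieties of higher rank in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a smooth projective variety in characteristic $p$ with a semistable, generically ordinary family of principally polarized abelian varieties of dimension $g$. Suppose that at every point the Higgs field is that of a symmetric subdomain of Siegel space, with no unitary part and all factors of rank at least three. We prove that, if $p$ is large in terms of $g$ alone, the family lifts uniquely to the Witt ring and is the reduction of a Shimura family. As an application we characterize certain Shimura varieties mod $p$ by an Arakelov equality. For curves the corresponding statement fails in every odd characteristic.
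\end{abstract}

\section{Introduction}

Viehweg and Zuo \cite{VZ} proved that a family of abelian varieties over a complex curve is a Shimura family if its Higgs field is an isomorphism. With M\"oller they treated bases of higher dimension \cite{MVZ}. Xia \cite{X1} sought a criterion of this kind in characteristic $p$, to serve there as a definition of Shimura varieties. Theorem 1.2 of \cite{X1} lifts a proper curve with an everywhere versal Barsotti--Tate (BT) group of height 2. Theorem 7.4 of \cite{X1} deduces that a family $X\to C$ with maximal Higgs field lifts to a Shimura curve, provided $X[p^\infty]$ is the tensor product of a BT group of height 2 and an \'etale one. This last hypothesis concerns the whole $p$-divisible group, and nothing like it is needed over $\C$. We show that in higher rank no such hypothesis is needed, and that for curves it cannot be dropped.

The other criteria known to us also ask for more than first order information. The sequels \cite{X2,X3} assume a decomposition of the isocrystal or the existence of crystalline Hodge cycles. Krishnamoorthy \cite{Kr} uses an \'etale correspondence. Moonen's theorem \cite{Moo} and Chai's notion of a Tate-linear subvariety \cite{Ch} require linearity to all orders in Serre--Tate coordinates. Canonical liftings of curves go back to Mochizuki \cite{Moc}.

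\subsection{Main results}
Let $k$ be an algebraically closed field of characteristic $p$. Put $W=W(k)$, $W_m=W/p^m$ and $K=W[1/p]$. Let $\cA$ be the moduli scheme over $W$ of principally polarized abelian varieties of dimension $g$, with full level at least 3 and prime to $p$. Let $\bA$ be a smooth projective toroidal compactification, $\omega$ the Hodge bundle and $\lambda=\det\omega$.

Throughout, $S$ is a connected smooth projective variety over $k$, and $f:S\to\bA_k$ is a morphism such that the reduced preimage $D$ of the boundary is a simple normal crossings divisor, possibly empty. Tangent bundles and differential forms are logarithmic. The Higgs field of the family is
\[\theta=df:T_S\longrightarrow \Sym^2\omega^\vee .\]

Let $V=V^+\oplus V^-$ be a complex symplectic space of dimension $2g$, written as a sum of Lagrangians. Then $\fs=\mathfrak{sp}(V)$ is graded in degrees $-1,0,1$, with $\fs^0=\mathfrak{gl}(V^+)$ and $\fs^{-1}=\Sym^2(V^+)^\vee\subset\Hom(V^+,V^-)$.

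\begin{defn}
A \emph{type} is a semisimple graded subalgebra $\fg\subset\fs$ which is generated by $\fg^{\pm1}$ and satisfies $V^{\fg}=0$. We say that $f$ \emph{has type $\fg$ at $s\in S(k)$} if $\theta_s$ is injective and some isomorphism $\omega_s\cong V^+_k$ carries its image to $\fg^{-1}_k$.
\end{defn}

Up to $GL(V^+)$ there are finitely many types for each $g$. We fix split rational models of them, so that reduction modulo a large prime makes sense. Types correspond to the totally geodesic symmetric subdomains of Siegel space whose variation of Hodge structure has no unitary summand, and $\fg^{-1}$ is the tangent space of the subdomain. Let $r(\fg)$ be the least rank of an irreducible factor of this domain. When $\fg=\mathfrak{sl}_2$, having type $\fg$ everywhere means having maximal Higgs field in the sense of \cite{X1}.

\begin{thm}\label{main}
For every $g$ there is a constant $p_0(g)$ with the following property. Let $p\ge p_0(g)$, let $f$ have type $\fg$ at every point, and assume one of the following.
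\begin{enumerate}[(a)]
\item $r(\fg)\ge3$, and some fiber over $S\setminus D$ is ordinary.
\item $r(\fg)\ge3$, and the largest multiplicity of an irreducible $\fg$-module in $V$ is less than the smallest dimension of one.
\item $r(\fg)\ge2$, some fiber over $S\setminus D$ is ordinary, and the second fundamental form of $f$ (see \ref{step1}) vanishes.
\end{enumerate}
Then:
\begin{enumerate}
\item The triple $(S,D,f)$ has a formal lifting over $W$, unique up to a unique isomorphism.
\item There is a special subvariety $Z\subset\cA_K$ whose closure in $\bA$ has special fiber with support $f(S)$.
\item If $f$ is finite, for instance if $D=\emptyset$, the lifting is a smooth projective $W$-scheme. Its geometric generic fiber minus the boundary is an arithmetic quotient of the domain of $\fg$.
\end{enumerate}
\end{thm}

For tube domains, the condition at every point can be replaced by a generic condition and one numerical equality.

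\begin{cor}\label{arakelov}
Let $\fg$ be the type of an embedding of the domain of $Sp_{2n}$, $SU(n,n)$ or $SO^*(4n)$, with $n\geq3$. Let $p\ge p_0(g)$ and let $f$ have type $\fg$ on a dense open set. Then a positive multiple of
\[g\,(K_S+D)-2\dim(S)\,\lambda\]
is effective. If this class has degree zero for some polarization of $S$, and some fiber is ordinary, then the conclusions of \ref{main} hold.
\end{cor}

\begin{thm}\label{curves}
\begin{enumerate}
\item For every odd $p$ there is a generically ordinary curve $f:S\to\bA_k$, with $g=2$ and maximal Higgs field, whose image lies in the reduction of no special curve.
\item For $p=5$ there is a generically ordinary abelian scheme of dimension 4 over a proper curve, with maximal Higgs field, which lifts over no lifting of the curve to $W_2$.
\end{enumerate}
\end{thm}

\begin{rmk}
The constant $p_0(g)$ does not depend on $S$ or on the degree of $f$, so \ref{main} is not obtained by spreading out a complex theorem. Nor is it a local statement. If a subtorus $\{q'=1\}$ of a Serre--Tate torus with coordinates $(q,q')$ has type $\fg$, then so does every graph $\{q'=\phi(q)^p\}$.
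\end{rmk}

\begin{rmk}
The hypothesis on $\theta$ is the natural one: it holds on good reductions of Shimura varieties of Hodge type without unitary part \cite{Ki,Ma}. We do not treat families with a unitary part, ball quotients of dimension at least 2, or non-ordinary families outside case (b). We have not computed $p_0(g)$.
\end{rmk}

\subsection{Structure of the paper}
Section \ref{types} lists the types and their linear algebra. Sections \ref{first} and \ref{higher} prove \ref{main}(1) in four steps.
\begin{enumerate}[I]
\item The Higgs field determines a horizontal bundle of Lie algebras acting on de Rham cohomology.
\item This bundle is compatible with Frobenius. A vanishing theorem follows.
\item The vanishing theorem extends the bundle to the Dieudonn\'e crystal modulo every $p^m$.
\item Exactly one lifting of $(S,D,f)$ has Hodge filtration compatible with the extended bundle.
\end{enumerate}
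Section \ref{application} identifies the generic fiber and proves \ref{arakelov}. Section \ref{curvesection} proves \ref{curves}. The vanishing theorem is proved in the appendix.

Step I is the usual application of Kostant's theorem to extrinsic rigidity, as in \cite{LR,DMM}, and Step IV follows the idea of \cite{X1}. The main new point is Step III, which replaces the tensor decomposition assumed in \cite{X1}. It is a crystalline counterpart of Raghunathan's vanishing theorem \cite{Ra}.

\subsection{Notation}
We use the following facts from \cite[Chapters IV--VI]{FC} and \cite[\S1.3]{Ma}. The first de Rham cohomology extends to a symplectic bundle $H$ on $\bA$, with an integrable logarithmic connection $\nabla$ and Lagrangian subbundle $\omega$. The Kodaira--Spencer map $T_{\bA}\to\Sym^2\omega^\vee$ is an isomorphism. A power of $\lambda$ is globally generated and embeds $\cA$. Finally, $H$ is a logarithmic Dieudonn\'e crystal. Its Frobenius $F$ multiplies the symplectic form by $p$, and the kernel of $F$ modulo $p$ is $\Fr^*\omega$, where $\Fr$ is the absolute Frobenius. We keep the same letters for pullbacks.

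A \emph{$\fg$-structure} on a symplectic bundle $H$ is a subbundle $\cG\subset\End(H)$ such that \'etale locally $(H,\cG)\cong(V,\fg)\otimes\cO$. A Lagrangian subbundle is \emph{adapted} to $\cG$ if these isomorphisms can be chosen to carry it to $V^+\otimes\cO$.

\section{Examples of types}\label{types}

Fix a type $\fg$ and write $V=\bigoplus V_i\otimes M_i$, with the $V_i$ irreducible and pairwise non-isomorphic. Let $e\in\fs$ act by $\pm\frac12$ on $V^\pm$, and let $h\in\fg$ induce the same derivation of $\fg$. Then $e-h$ commutes with $\fg$, so $V$ is a sum of graded irreducible modules. Each of them is nontrivial and therefore meets both $V^+$ and $V^-$, so its grading is determined by $h$. Hence the commutant $A=\prod\End(M_i)$ of $\fg$ preserves the grading. Put
\[\fz=A\cap\fs,\qquad \fn=\fg\oplus\fz,\qquad \fs=\fn\oplus\fq,\]
where $\fq$ is the orthogonal complement of $\fn$ for the trace form. Then $e\in\fn$ and $\fn^{\pm1}=\fg^{\pm1}$. Let $N\subset Sp(V)$ be the normalizer of $\fg$; its Lie algebra is $\fn$. Let $P\subset N$ be the stabilizer of $V^+$, and let $L=N\cap GL(V^+)$.

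From now until Section \ref{curvesection}, and in the appendix, $r(\fg)\ge2$. A nontrivial irreducible module occupying only two degrees is a module for a single simple factor. By \cite{Sa} the possibilities are as follows.
\[
\begin{array}{l|c|l}
\text{factor}&\text{rank}&\text{modules}\\ \hline
SU(a,b),\ a,b\ge2&\min(a,b)&\text{standard and its dual}\\
Sp_{2n},\ n\ge2&n&\text{standard}\\
SO^*(2n),\ n\ge5&\lfloor n/2\rfloor&\text{standard}\\
SO(n,2),\ n\ge5&2&\text{spin or half-spin}
\end{array}
\]
In particular, if $r(\fg)\ge3$ then $\fg$ is the derived algebra of the centralizer of $A$ in $\fs$.

For example, let $\mathfrak{sp}_{2n}$ act on $m$ copies of its standard module. Then $\fg^{-1}$ consists of the matrices $Q\otimes 1_m$ with $Q$ symmetric of size $n$. This is the analogue in rank $n$ of the situation in \cite{X1}. For a second example, let $\mathfrak{sl}_{a+b}$ act on the sum of the standard module and its dual. Then $\fg^{-1}$ consists of the symmetric matrices whose diagonal blocks, of sizes $a$ and $b$, vanish. For $a,b\ge3$ case (b) of \ref{main} applies, with no assumption on the Newton polygon.

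\begin{lemma}\label{linear}
\begin{enumerate}
\item Every nontrivial graded irreducible $\fg$-submodule of $\End(V)$ occupies all three degrees. A homogeneous endomorphism of degree $\ge0$ which commutes with $\fg^{-1}$ lies in $A$. In particular $H^0(\fg^{-1},\fq)=\fq^{-1}$.
\item If $w\in\fs^1$ and $[w,\fg^{-1}]\subset\fn$, then $w\in\fg^1$. The stabilizer of $\fg^{-1}$ in $GL(V^+)$ is $L$.
\item The map $N\times\fq^{-1}\to Sp(V)$, $(n,u)\mapsto n(1+u)$, is a closed immersion with image $\Sigma=N\cdot(1+\fs^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $V_i$ and $V_j$ belong to different factors, then $\Hom(V_i,V_j)$ is irreducible and occupies three degrees. If they belong to the same factor, consider weights modulo the root lattice. In each row of the table, the difference of the classes of two listed modules is never the class of a listed module. So no submodule of $\Hom(V_i,V_j)$ occupies exactly two degrees. The rest follows because the vectors killed by $\fg^{-1}$ in an irreducible module form its lowest graded piece.

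(2) By (1), for $i=0,1$ an element $x\in\fs^i$ satisfies $[x,\fg^{-1}]\subset\fn^{i-1}$ if and only if its $\fq$-component is zero. Thus $\fg^{-1}$ determines $\fn^0$, then $\fg^1$, and then $\fg$.

(3) For $u\in\fs^{-1}$ we have $(1+u)e(1-u)=e+u$. Hence $N\cap(1+\fs^{-1})=1+\fg^{-1}$, and our map is an isomorphism onto the double coset $\Sigma$. The closed subgroup $Q=L\cdot(1+\fs^{-1})$ contains a parabolic subgroup of $N^\circ$. So $NQ/Q$ is complete and $\Sigma=NQ$ is closed.
\end{proof}

Choose a maximal torus of $L^\circ$ and a system of positive roots of $\fn$ containing the roots of $\fg^1$. Each simple factor of $\fg$ has exactly one simple root $\alpha_j$ of degree 1. Call an $L^\circ$-module \emph{negative} if the highest weight $\nu$ of each irreducible constituent satisfies $\langle\nu,\alpha_i^\vee\rangle<0$ for some $i$.

\begin{lemma}\label{kostant}
The modules $H^0(\fg^{-1},\fq)$ and $H^1(\fg^{-1},\fq)$ are negative. The second has no component in $\Hom(\fg^{-1},\fq^1)$. If $r(\fg)\ge3$, it has none in $\Hom(\fg^{-1},\fq^0)$ either.
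\end{lemma}

\begin{proof}
Let $J\subset\fq$ be an irreducible $\fn$-module with lowest weight $-\Lambda$, and put $m_j=\langle\Lambda,\alpha_j^\vee\rangle$. By Kostant's theorem \cite{Ko}, $H^0(\fg^{-1},J)$ is irreducible of lowest weight $-\Lambda$, and $H^1(\fg^{-1},J)$ is the sum over $j$ of the irreducible modules of lowest weight $-\Lambda+(m_j+1)\alpha_j$. As $J$ starts in degree $-1$, the $j$-th summand lies in $\Hom(\fg^{-1},J^{m_j-1})$.

The longest element of the Weyl group of $L^\circ$ exchanges lowest and highest weights. It also exchanges $\alpha_i$ with the highest root $\beta_i$ of the $i$-th factor. In every row of the table $\alpha_i$ is orthogonal to $\beta_i$, so $\langle\alpha_j,\beta_i^\vee\rangle=0$ for all $i,j$. Thus each highest weight $\nu$ in question has
\[\langle\nu,\alpha_i^\vee\rangle=-\langle\Lambda,\beta_i^\vee\rangle .\]
This is negative if the $i$-th factor acts nontrivially on $J$. Some factor does, since $\fs^{\fg}=\fz$.

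If the $j$-th factor has rank $r$, it has $r$ mutually orthogonal long roots $\gamma$ of degree 1, and each satisfies $\langle\Lambda,\gamma^\vee\rangle\ge m_j$. The product of their reflections raises the degree of the weight $-\Lambda$ by at least $rm_j$. Hence $rm_j\le2$, which proves the last two assertions.
\end{proof}

The statements of this section concern finitely many linear maps and morphisms of finite type over $\Q$. We take $p_0(g)>2g$ so large that for $p\ge p_0(g)$ they hold over $\Z_{(p)}$, compatibly with base change, and $N$, $P$, $L$ are smooth. We also require that the irreducible modules named above remain irreducible modulo $p$. We will enlarge $p_0(g)$ finitely many more times, in a way that depends only on the type.

\section{The structure modulo $p$}\label{first}

\subsection{Step I}\label{step1}
Let $f$ have type $\fg$ everywhere. Since $S$ is reduced and $L$ is smooth, \ref{linear}(2) shows that the isomorphisms $V^+\otimes\cO\to\omega$ matching $\fg^{-1}$ with $\theta(T_S)$ form an $L$-torsor $\cP$. We write $\cP(E)$ for the bundle attached to an $L$-module $E$.

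Extend a local section of $\cP$ to a symplectic trivialization of $H$. Then $\nabla=d+\Gamma$, where $\Gamma=\theta+\Gamma^0+\Gamma^1$ is decomposed by degree. Let $\gamma^i$ be the $\fq$-component of $\Gamma^i$. The $\fq^{-1}$-component of the equation $d\Gamma+\Gamma\wedge\Gamma=0$ reads $[\theta,\gamma^0]=0$. Since $\theta$ identifies $T_S$ with $\fg^{-1}\otimes\cO$, this says that $\gamma^0$ is a Lie algebra cocycle.

Any other such trivialization differs by $l(1+w)$, with $l\in L$ and $w\in\fs^1$. The factor $l$ conjugates $\gamma^0$, and the factor $1+w$ adds the coboundary $[\theta,w_{\fq}]$. We therefore obtain a section
\[\II\in H^0\bigl(S,\cP(H^1(\fg^{-1},\fq))\bigr),\]
which we call the \emph{second fundamental form}. By \ref{kostant} it vanishes if $r(\fg)\ge3$.

\begin{prop}\label{horizontal}
There is a horizontal $\fg$-structure $\cG$ on $H$ to which $\omega$ is adapted if and only if $\II=0$. It is then unique.
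\end{prop}

\begin{proof}
Such a structure gives trivializations with $\Gamma$ valued in $\fn$, so $\II=0$. Conversely, if $\II=0$ we can choose $w$ so that $\gamma^0=0$. The $\fq^0$-component of the integrability equation then reads $[\theta,\gamma^1]=0$. As $\fq^2=0$, Lemma \ref{kostant} gives $\gamma^1=0$. So $\Gamma$ takes values in $\fn$, and $\fg\otimes\cO$ is horizontal. By \ref{linear}(2), two trivializations with this property differ by $l(1+w)$ with $w\in\fg^1$. This element lies in $N$, so the local structures glue.
\end{proof}

The definition of $\II$ and this proof apply equally to smooth schemes over $W_m$, $W$ or $\C$ on which $\cP$ is a torsor.

\subsection{Step II}
From now on we assume the hypotheses of \ref{main}, so $\cG$ exists.

A \emph{chart} is the $p$-adic completion $R$ of a smooth $W$-algebra with a relative normal crossings divisor, lifting an affine scheme \'etale over $(S,D)$, together with a logarithmic lifting $\sigma$ of Frobenius. Note that $\sigma^*$ is divisible by $p$ on $\Omega^1$. Let $H_R$ be the value of the Dieudonn\'e crystal on $R$. A \emph{frame} is a symplectic isomorphism $\epsilon:V\otimes R\to H_R$ which modulo $p$ carries $V^+$ to $\omega$ and $\fg$ to $\cG$. Frames exist \'etale locally.

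Let $\mu$ act by $p$ on $V^+$ and by 1 on $V^-$. Conjugation by $\mu$ multiplies $\fs^i$ by $p^i$ and normalizes $N$ after inverting $p$. In a frame we have $\nabla=d+\Gamma$ and $F=b\mu$, with $b\in Sp(V)(R)$. The horizontality of $F$ is the equation
\begin{equation}\label{hor}
b^{-1}\Gamma b+b^{-1}db=\mu\,\sigma^*(\Gamma)\,\mu^{-1}.
\end{equation}
In another frame $\epsilon x$ the matrices are
\begin{equation}\label{change}
\Gamma'=x^{-1}\Gamma x+x^{-1}dx,\qquad b'=x^{-1}b\,\varphi(x),\qquad\text{where }\varphi(x)=\mu\,\sigma(x)\,\mu^{-1}.
\end{equation}
If instead we change $\sigma$, then
\begin{equation}\label{taylor}
b'=b\,\mu\iota\mu^{-1},
\end{equation}
where $\iota\equiv1 \pmod p$ is the matrix of the Taylor isomorphism between the two pullbacks of $H_R$.

Modulo $p$, the right side of (\ref{hor}) is the $\fg^{-1}$-valued form $\zeta=p^{-1}\sigma^*\theta$. Away from $D$, write $\theta=\sum\theta_i\,dt_i$ in local coordinates. Then $\zeta=\sum\sigma(\theta_i)(t_i^{p-1}dt_i+dh_i)$ for some functions $h_i$. All products of elements of $\fs^{-1}$ vanish, so
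\[(\partial_i+\zeta(\partial_i))^p=\partial_i^{p-1}(\zeta(\partial_i))=-\sigma(\theta_i).\]
This is Katz's formula \cite{Ka}. It shows that \emph{the values of the $p$-curvature of $d+\zeta$ span $\fg^{-1}\otimes\cO$} away from $D$.

\begin{prop}\label{levelone}
Every frame is congruent modulo $p$ to a frame with $b\in N$ modulo $p$.
\end{prop}

\begin{proof}
The $p$-curvature of $\nabla$ normalizes the horizontal subbundle $\cG$. By (\ref{hor}), at each closed point outside $D$ we therefore have
\[\mathfrak u:=b\,\fg^{-1}b^{-1}\subset\fn .\]
We claim that $b\in\Sigma$ at a dense set of points.

In cases (a) and (c), take an ordinary point. There the image $bV^-$ of $F$ is complementary to $V^+$. So $b=(1+w)\,l\,(1+u)$ with $w\in\fs^1$, $l\in GL(V^+)$ and $u\in\fs^{-1}$. The degree $-1$ part of the inclusion $\mathfrak u\subset\fn$ shows that $l$ stabilizes $\fg^{-1}$. Its degree 0 part then shows that $[w,\fg^{-1}]\subset\fn$. By \ref{linear}(2), $(1+w)l\in N$.

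In case (b), take any closed point outside $D$. An element $u\in\mathfrak u$ acts on $V_i\otimes M_i$ as $u'\otimes1+1\otimes u''$, with $u'$ and $u''$ traceless. The component of $u^2=0$ in $\mathfrak{sl}(V_i)\otimes\mathfrak{sl}(M_i)$ gives $u'\otimes u''=0$. Hence one of the linear maps $u\mapsto u'$ and $u\mapsto u''$ vanishes on $\mathfrak u$.

Suppose the first vanishes. Then $M_i$ is a direct summand of the $\mathfrak u$-module $V$, which $b$ identifies with the $\fg^{-1}$-module $V$. By \ref{linear}(1), every $\fg^{-1}$-endomorphism of $V_j$ is a scalar plus a map of degree $-1$, so each $V_j$ is indecomposable. The Krull--Schmidt theorem gives $\dim M_i\ge\min_j\dim V_j$, contrary to (b).

Thus $\mathfrak u$ commutes with $A$, and the Lagrangian $bV^-=\mathfrak uV$ is $A$-stable. If $\pi$ is an $A$-linear projector onto it, with adjoint $\pi^\dagger$, then the kernel of $\frac12(\pi+1-\pi^\dagger)$ is an $A$-stable Lagrangian complement. Multiplying $b$ on the right by an element of $1+\fs^{-1}$, we may assume that this complement is $bV^+$. Then $b^{-1}Ab$ has degree 0 and commutes with $\fg^{-1}$, so it equals $A$. Since $A$ determines $\fg$ when $r(\fg)\geq 3$, we get $b\in N$. This proves the claim.

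By \ref{linear}(3), over the reduced ring $R/p$ we can write $b=n(1+u)$ with $n\in N$ and $u\in\fq^{-1}\otimes R/p$. Equation (\ref{hor}) becomes $n^{-1}\Gamma n+n^{-1}dn=\zeta-du$. Taking $\fq$-components gives $du=0$. So $u\equiv\sigma(u_1)$ for some $u_1\in\fq^{-1}\otimes R$. For $x=1-pu_1$ we have $\varphi(x)=1-\sigma(u_1)$, and (\ref{change}) gives $b'\equiv n$.
\end{proof}

In the appendix we deduce the following from \ref{levelone}. It is the only global input in the construction of the lifting.

\begin{thm}\label{vanishing}
For $p\ge p_0(g)$, the bundles $\cP(\fq^{-1})$ and $\cP(H^1(\fg^{-1},\fq))$ have no nonzero global sections on $S$.
\end{thm}

\section{Higher order deformation}\label{higher}

\subsection{Step III}
Say that a frame has \emph{level $m$} if, modulo $p^m$, the form $\Gamma$ takes values in $\fn$ and $b$ lies in $N$. Frames of level 1 exist by \ref{levelone}.

Let $N^+$ be the group of elements of $N(R)$ which preserve $V^+$ modulo $p$. Let $I_m$ be the group of $x\in Sp(V)(R)$ such that $x\equiv1+p^mv \pmod{p^{m+1}}$ for some $v\in(\fs^0\oplus\fs^1)\otimes R$. By smoothness, points of $N$ and of $Sp(V)$ modulo any power of $p$ lift to $R$.

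\begin{lemma}\label{unique}
Let $\epsilon$ be a frame of level $m$.
\begin{enumerate}
\item It has level $m$ for every choice of $\sigma$.
\item A frame $\epsilon x$ has level $m$ if and only if $x\in N^+I_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Taylor isomorphism acts on $\End(H_R)$ by a series $\sum_J \xi^J\nabla_J/J!$. Here $\nabla_J$ is an integral polynomial in the covariant derivatives, and $\xi^J/J!\in pR$ for $J\ne0$. Since $\fg$ is horizontal modulo $p^m$, the matrix $\iota$ normalizes $\fg$ modulo $p^{m+1}$. So $\iota=ny$ with $n\in N(R)$, $n\equiv1\pmod p$ and $y\equiv1\pmod{p^{m+1}}$. Then $\mu n\mu^{-1}\in N(R)$ and $\mu y\mu^{-1}\equiv1\pmod{p^m}$. Now apply (\ref{taylor}).

(2) We have $\varphi(N^+)\subset N(R)$, and $\varphi(I_m)$ is trivial modulo $p^m$. So the condition is sufficient by (\ref{change}).

We prove necessity by induction on $m$, and we are free to modify $\epsilon$ by $N^+$. We first reduce to $x\equiv1\pmod{p^m}$. For $m=1$ this is possible by the definition of a frame. For $m>1$, by induction we may assume $x\equiv1+p^{m-1}v\pmod{p^m}$ with $v\in(\fq^0\oplus\fq^1)\otimes R$. The $\fq$-component of the first formula in (\ref{change}) gives $dv+[\Gamma,v]\equiv0\pmod p$. The lowest nonzero homogeneous component of $v$ modulo $p$ would then commute with $\theta$, which \ref{linear}(1) forbids. So $v\equiv0\pmod p$.

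We may now assume $x\equiv1+p^mv\pmod{p^{m+1}}$ with $v\in\fq\otimes R$. Let $u$ be the component of $v$ of degree $-1$. Then
\[b'\equiv b\,(1+p^{m-1}\sigma(u))\pmod{p^m}.\]
Both $b$ and $b'$ lie in $N$ modulo $p^m$, so \ref{linear}(3) gives $\sigma(u)\equiv0\pmod p$. Hence $u\equiv0\pmod p$ and $x\in I_m$.
\end{proof}

\begin{prop}\label{alllevels}
For every $m$, frames of level $m$ exist \'etale locally on $S$.
\end{prop}

\begin{proof}
Let $\cQ\subset\End(H)$ be the horizontal subbundle on $S$ which corresponds to $\fq$ in every frame. It carries a Hodge filtration. Consider the complex of \'etale sheaves
\[\cK:\qquad \Fil^0\cQ\xrightarrow{\ \nabla\ }\cQ\otimes\Omega^1\xrightarrow{\ \nabla\ }\cQ\otimes\Omega^2 .\]
It is filtered, and its graded pieces are the $\cO$-linear complexes
\[\cP(\fq^i)\xrightarrow{\ \theta\ }\cP(\fq^{i-1})\otimes\Omega^1\xrightarrow{\ \theta\ }\cP(\fq^{i-2})\otimes\Omega^2,\qquad i=0,1,2 .\]
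These have $\cH^0=0$ by \ref{linear}(1). Therefore $\cH^1(\cK)$ is a successive extension of \emph{subsheaves} of the graded pieces of $\cP(H^1(\fg^{-1},\fq))$. By \ref{vanishing},
\begin{equation}\label{noobs}
H^0(S,\cH^1(\cK))=0 .
\end{equation}

Suppose that frames of level $m$ exist locally. We first improve $\Gamma$ and then $b$.

For a frame of level $m$, let $\gamma$ be the reduction modulo $p$ of $p^{-m}\Gamma_{\fq}$, viewed as a section of $\cQ\otimes\Omega^1$. The $\fq$-component of the integrability equation modulo $p^{m+1}$ gives $\nabla\gamma=0$. Changing the frame by $N^+$ does not change $\gamma$. Changing it by $x\equiv1+p^mv$ in $I_m$ adds $\nabla v_{\fq}$, and $v_{\fq}$ is a section of $\Fil^0\cQ$. On an overlap, two charts are isomorphic apart from the choice of $\sigma$, by an isomorphism which is the identity modulo $p$. So by \ref{unique} the classes of the forms $\gamma$ glue to a global section of $\cH^1(\cK)$. It vanishes by (\ref{noobs}). After an \'etale localization and a change of frame in $I_m$, we may therefore assume that $\Gamma$ takes values in $\fn$ modulo $p^{m+1}$.

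Now write $b\equiv n(1+p^mc)\pmod{p^{m+1}}$, with $n\in N(R)$ and $c\in\fq\otimes R$. The right side of (\ref{hor}) takes values in $\fn$ modulo $p^{m+1}$, because $\sigma^*$ gains a factor of $p$ and conjugation by $\mu$ loses at most one. The same is true of $n^{-1}\Gamma n+n^{-1}dn$, which is congruent to $\zeta$ modulo $p$. So the $\fq$-component of (\ref{hor}) gives
\[dc+[\zeta,c]\equiv0\pmod p .\]
A horizontal section is killed by the $p$-curvature, so $c$ commutes with $\fg^{-1}$ modulo $p$. By \ref{linear}(1), $c$ has degree $-1$ modulo $p$, and then $dc\equiv0$. Thus $c\equiv\sigma(u)$ with $u\in\fq^{-1}\otimes R$. Change the frame by $x=1-p^{m+1}u$. This does not affect $\Gamma$ modulo $p^{m+1}$. Since $\varphi(x)=1-p^m\sigma(u)$, it gives $b'\equiv n\pmod{p^{m+1}}$. The new frame has level $m+1$.
\end{proof}

By \ref{unique}, the image of $\fg$ in $\End(H_R/p^m)$ is the same for all frames of level $m$, and it is compatible with isomorphisms of charts. We record this as follows.

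\begin{cor}\label{crystal}
On every local lifting of $(S,D)$ to $W_m$, the value of the Dieudonn\'e crystal carries a horizontal $\fg$-structure $\cG_m$ lifting $\cG$. These structures are compatible with reduction and with isomorphisms of liftings.
\end{cor}

\subsection{Step IV}
We prove \ref{main}(1). We construct by induction liftings $(S_m,D_m,f_m)$ over $W_m$ such that $f_m^*\omega$ is adapted to $\cG_m$. The case $m=1$ is \ref{horizontal}.

Given $(S_m,D_m,f_m)$, lift a small affine open $U_m$, with its divisor, to $U_{m+1}$. The logarithmic liftings of $f_m$ to $U_{m+1}$ form a torsor under $f^*T_{\bA}=\cP(\fs^{-1})$. Each of them identifies the pullback of $H$ with the value of the crystal on $U_{m+1}$. Because the Kodaira--Spencer map of $\bA$ is an isomorphism, taking Hodge filtrations gives a bijection between these liftings and the Lagrangian liftings of $f_m^*\omega$.

Adapted Lagrangians are the sections of a form of the smooth scheme $N/P$, whose tangent space is $\fg^{-1}$. So the liftings of $f_m$ with adapted Hodge filtration form a torsor under $\cP(\fg^{-1})=\theta(T_S)$. On the other hand, the automorphisms of $U_{m+1}$ which preserve the divisor and are trivial on $U_m$ are the sections of $T_S$. They act on the liftings of $f_m$ through $\theta$, and hence simply transitively on the adapted ones. Thus pairs $(U_{m+1},f_{m+1})$ with adapted Hodge filtration exist locally and are unique up to a unique isomorphism. They glue to $(S_{m+1},D_{m+1},f_{m+1})$.

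Any two liftings of $(S_m,D_m,f_m)$, adapted or not, differ by a global section of $f^*T_{\bA}/\theta(T_S)=\cP(\fq^{-1})$. By \ref{vanishing} they are isomorphic. The isomorphism is unique because $\theta$ is injective. \qed

\begin{rmk}
The last paragraph applies to any small extension of Artinian local $W$-algebras. In particular $(S,D,f)$ has no nontrivial deformation in equal characteristic.
\end{rmk}

\section{Application: lifting to a Shimura variety}\label{application}

\subsection{Algebraization}
Let $\hat f$ be the formal lifting. By Grothendieck's existence theorem, the coherent algebra $\hat f_*\cO$ comes from a finite $\bA$-scheme $S'$. Over $\cA$ the map $f$ is proper and unramified, hence finite. So there the completion of $S'$ is our formal lifting, and $S\setminus D$ has a connected open neighborhood $U\subset S'$ which is smooth over $W$ and unramified over $\cA$.

Modulo each $p^m$, the Hodge filtration on $U$ is adapted to the horizontal structure $\cG_m$. Hence modulo each $p^m$ the tangent spaces of $U$ lie in the orbit of $\fg^{-1}$, and $\II=0$. The first condition is locally closed on $U$ and the second is closed. By Krull's intersection theorem, both hold on $U$ after shrinking it around $S\setminus D$.

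Let $Z$ be the closure of the image of $U_K$ in $\cA_K$. It is geometrically irreducible, since $U$ has a $W$-point. Its closure in $\bA$ contains the image of $U$ and is contained in the image of $S'$. So the special fiber of this closure has support $f(S)$.

\subsection{The generic fiber is special}
Descend $U_K\to\cA_K$ to a finitely generated field and embed that field in $\C$. By \ref{horizontal}, the de Rham bundle on $U_\C$ has a horizontal $\fg$-structure with adapted Hodge filtration. At a Hodge generic point, the Lie algebra $\fh$ of the algebraic monodromy group is therefore contained in $\fn$. Hence
\[\dim\gr^{-1}\fh\le\dim\fg^{-1}=\dim Z .\]

Let $\fm\subset\fs$ be the Lie algebra of the generic Hodge group. The smallest special subvariety containing $Z$ has dimension $\dim\gr^{-1}\fm$. By \cite[Theorem 1]{An}, $\fh$ is a semisimple ideal of $\fm$. The complementary ideal $\fh'$ is a variation of Hodge structure with finite monodromy, so its Higgs field vanishes by the theorem of the fixed part. This means that $\gr^1\fh'\subset\fs^1$ commutes with $\fg^{-1}$. By \ref{linear}(1) it is zero, and by Hodge symmetry so is $\gr^{-1}\fh'$. Thus $\dim\gr^{-1}\fm\le\dim Z$, and $Z$ is special. Moreover $\gr^{\pm1}\fm=\fg^{\pm1}$, so the domain of $Z$ is that of $\fg$. This proves \ref{main}(2).

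If $f$ is finite, the completion of $S'$ is the whole formal lifting. Then $S'$ is smooth and projective, and its interior is finite and unramified over $\cA$. Over $\C$ the interior is complete for the Siegel metric, and its universal cover maps to the domain of $Z$ by a local isometry. This map is therefore an isomorphism. The fundamental group has finite index in the arithmetic stabilizer of the domain, because the map to $Z$ is finite. This proves \ref{main}(3). \qed

\subsection{The Arakelov equality}
We prove \ref{arakelov}. Let $d=\dim S$, and let $v\in\bigwedge^d\fs^{-1}$ span $\bigwedge^d\fg^{-1}$. Choose a compact form of $\fs$ which contains $\sqrt{-1}\,e$ and a compact form of $\fg$, and let $x_1,\dots,x_d$ be an orthonormal basis of $\fg^{-1}$. The moment map for $GL(V^+)$ at $v$ is a multiple of $\sum[x_i,x_i^*]$. This element lies in the center $\C h$ of $\fg^0$. For the three domains in question $h=e$, which is scalar on $V^+$. So the moment map for $SL(V^+)$ vanishes at $v$, and the orbit $SL(V^+)v$ is closed by \cite{KN}.

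Hence there is a homogeneous $SL(V^+)$-invariant polynomial $\Delta$, of some degree $a>0$, with $\Delta(v)\ne0$. Moreover the orbit $GL(V^+)v$ is closed in $\{\Delta\ne0\}$. Both facts persist modulo large $p$. Now $\Delta(\bigwedge^d\theta)$ is a nonzero section of
\[\cO(K_S+D)^{\otimes a}\otimes\lambda^{-2da/g}.\]
This proves the first assertion. If the degree is zero, the section vanishes nowhere. Then $\bigwedge^d\theta$ lies in $GL(V^+)v$ at every point, so $f$ has type $\fg$ everywhere and \ref{main} applies. \qed

\section{The case of curves}\label{curvesection}

We prove \ref{curves}. In both examples one curve covers a modular or Shimura curve in two incompatible ways.

\subsection{A semistable example}
Let $p$ be odd and $q=p^2$. The functions $t_1=z^{q-1}$ and $t_2=(z+1)^{q-1}$ both make $\mathbb A^1\setminus\F_q$ a tame finite \'etale cover of $\PP^1\setminus\{0,1,\infty\}$. Let $E_i$ be the Legendre curve with parameter $t_i$. Let $S\setminus D$ be a connected tame \'etale cover on which both curves have a level 4 structure. The two maps from $S$ to the modular curve $X(4)$ are logarithmically \'etale. So $E_1\times E_2$ is generically ordinary and has maximal Higgs field.

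The ratio of the pole orders of $j(E_1)$ and $j(E_2)$ is $q-1$ at $z=0$, and is $1$ at $z=\infty$. If two Tate curves are related by an isogeny of degree $n$, this ratio has the form $a/b$ with $ab=n$. Since $p^2-1$ is not a square, $E_1$ and $E_2$ are not geometrically isogenous. So the geometric generic fiber has endomorphism algebra $\Q\times\Q$.

On a special curve with $g=2$, the abelian surfaces have quaternionic multiplication or a CM isogeny factor. Their endomorphism algebras have dimension at least 3, and this persists under specialization. This proves (1).

\subsection{A proper example}
Let $p=5$. Consider the moduli stack over $W$ of abelian surfaces with multiplication by a maximal quaternion order of discriminant 6. Modulo $\pm1$ it is $\PP^1$, with stabilizers of order 3 at $0,\infty$ and of order 2 at $\pm1$ (see \cite[\S3.1]{El}). The function $x^3$ makes the curve $\mathcal C:y^2=x^6-1$ a finite \'etale cover of this orbifold. So a finite \'etale cover of $\mathcal C$ carries a family $B$ of abelian surfaces with maximal Higgs field, whose reduction is generically ordinary.

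The sixth roots of unity are the elements of norm one in $\F_{25}$, so they are projectively equivalent to $\PP^1(\F_5)$. Hence the special fiber $C$ has an automorphism $\rho$ which acts on the six branch points by a 5-cycle. Choose a connected Galois \'etale cover $S\to C$ over which both $B_1=B_k$ and $B_2=\rho^*B_k$ are defined. Then $B_1\times B_2$ has maximal Higgs field.

The obstruction to lifting $B_i$ over a given $W_2$-lifting of $S$ lies in $H^1(S,\mathcal{H}om(\omega,H/\omega))$, and a product lifts only if both factors do. Changing the lifting of $S$ by $\xi\in H^1(S,T_S)$ changes the obstruction by $\theta(\xi)$; compare \cite[\S3]{X1}. The map $\theta:T_S\to T_S\otimes\End(\omega)$ is split by half the trace. So $B_i$ lifts over exactly one lifting of $S$. For $i=1$ this lifting is induced by $\mathcal C_{W_2}$, and for $i=2$ by its twist under $\rho$. The map $H^1(C,T_C)\to H^1(S,T_S)$ is injective, because $S\to C$ is Galois and $H^0(S,T_S)=0$. Therefore, if $B_1\times B_2$ lifts, then $\rho$ lifts to $\mathcal C_{W_2}$.

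In that case an automorphism of $\PP^1_{W_2}$ permutes the sixth roots of unity by a 5-cycle. Each of their fifteen subsets of size four has cross-ratio $2$, $3$ or $4$ in a suitable order, and exactly six have cross-ratio 2. So exactly six subsets are harmonic modulo 25. But every orbit of a 5-cycle on the fifteen subsets has five elements. This contradiction proves (2). \qed

\appendix
\section{The vanishing theorem}

We prove \ref{vanishing}. Negative weights are those outside the Griffiths--Schmid cone, and vanishing theorems for them on Shimura varieties were obtained by Goldring and Koskivirta \cite{GK}. We need a bound on $p$ that is uniform in $S$, and we give a direct argument. It combines Chern class proportionality as in \cite{WZ}, positivity of the Hodge bundle up to a Frobenius twist as in \cite{Al}, and intersection with a degenerate nef class as in Mok's work \cite{Mok}.

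We may replace $S$ by a component of the finite \'etale cover $\cP/L^\circ$. So we assume that $\cP$ is an $L^\circ$-torsor, and we use only frames which induce sections of it.

\subsection{Two filtrations}\label{filtrations}
For a dominant weight $\chi$, let $E_\chi$ be the irreducible $N^\circ_k$-module of highest weight $\chi$. It is defined over $\F_p$. The frames modulo $p$ generate an $N^\circ$-torsor, which gives a bundle $\cE_\chi$. The Hodge filtration of $\cE_\chi$ has associated graded $\cP(E_\chi)$.

Now consider the trivializations $\epsilon b$ modulo $p$, for frames $\epsilon$ of level 1. By (\ref{change}) and (\ref{taylor}), their transition functions lie in
\[N\cap L^\circ(1+\fs^{-1})=L^\circ(1+\fg^{-1}),\]
and their Levi components are the transition functions of $\Fr^*\cP$. In particular $b$ stays in a single component $N^\circ n_0$ of $N$. This component defines an automorphism $\tau$ of finite order of the based root datum, with $E_\chi\circ\mathrm{Ad}(n_0)\cong E_{\tau\chi}$. Computing with the sections $\epsilon bn_0^{-1}$ of the $N^\circ$-torsor, we find a second filtration on $\cE_\chi$. Its associated graded is $\Fr^*\cP(E_{\tau\chi})$, and the piece $\Fr^*\cP(E^{\rm top}_{\tau\chi})$ of highest degree is a quotient of $\cE_\chi$. In the same way, $\Fr^*\omega$ is a quotient of $H$.

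\subsection{Intersection numbers}
Let $Y\to S$ be the quotient of $\cP$ by the Borel subgroup of $L^\circ$ with negative roots. Each weight $\chi$ defines a line bundle $\cL_\chi$ on $Y$. If $E$ is an irreducible $L^\circ$-module of highest weight $\chi$, then $\cL_\chi$ is a quotient of the pullback of $\cP(E)$, and $H^0(S,\cP(E))$ injects into $H^0(Y,\cL_\chi)$. The dimension $\ell$ of $Y$ is the number of positive roots of $\fn$.

We have $\lambda=\cL_\delta$, where $\delta$ is the weight of $\bigwedge^gV^+$. This is a highest weight line in $\bigwedge^gV$, and it is moved by each root space of degree $-1$. So $\delta$ is dominant and $\langle\delta,\alpha_i^\vee\rangle>0$ for all $i$.

\begin{lemma}\label{proportional}
There is a constant $\kappa>0$ such that $(\cL_\chi^{\ell})=\kappa\prod_{\beta>0}\langle\chi,\beta^\vee\rangle$ for all weights $\chi$.
\end{lemma}

\begin{proof}
The two filtrations give $\ch_i\cP(E_\chi)=p^i\,\ch_i\cP(E_{\tau\chi})$ in the rational Chow ring. Since $\tau$ has finite order, these classes vanish for $i>0$. The homogeneous components of the characters of the $E_\chi$ span the Weyl invariant polynomials. So intersection on $Y$ defines a linear form on the degree $\ell$ part of the coinvariant algebra, which has dimension one. The flag variety of $N^\circ$ defines a nonzero form on the same space, and for it the formula follows from Weyl's dimension formula. This gives the formula for some $\kappa$.

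As $f$ is generically finite, $(\lambda^{\dim S})>0$. For regular dominant $\chi$ the bundle $\cL_\chi$ is ample on the fibers of $Y\to S$. So $(\cL_{\chi+t\delta}^\ell)>0$ for large $t$, and $\kappa>0$.
\end{proof}

\begin{lemma}\label{nef}
For each dominant $\chi$ there is a constant $c>0$, depending only on $\fg$ and $\chi$, such that $\cL_{\chi+(c/p)\delta}$ is nef whenever $p\ge c$.
\end{lemma}

\begin{proof}
We first show that $\omega\otimes\lambda$ is nef. Pull back to a smooth projective curve. After a further Frobenius pullback, the Harder--Narasimhan factors of $\omega$ are strongly semistable \cite[Theorem 2.7]{La}. Let $s\le s'$ be the extreme slopes. There is nothing to prove if $s\ge0$, so let $s<0$. The bundle $\Fr^*\omega$ is a quotient of $H$, which is an extension of $\omega^\vee$ by $\omega$. Hence $ps\ge\min(s,-s')$, which forces $s'\ge p|s|$. Therefore
\[\deg\lambda\ge s'+(g-1)s\ge(p-g+1)|s|\ge|s|,\]
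as required.

Over $\Q$, every representation of the reductive group $L^\circ\subset GL(V^+)$ is a direct summand of a sum of modules $(V^+)^{\otimes i}\otimes\det^{-j}$. For large $p$ the same then holds for $E_{\tau^{-1}\chi}$, with exponents independent of $p$; there are only finitely many possibilities for $\tau$. Tensor products, extensions and quotients of nef bundles are nef \cite{Ba}. So for a suitable $c$ the bundle $\cP(E_{\tau^{-1}\chi})\otimes\lambda^c$ is nef. By \ref{filtrations}, so are $\cE_{\tau^{-1}\chi}\otimes\lambda^c$ and its quotient $\Fr^*\cP(E_\chi^{\rm top})\otimes\lambda^c$. On $Y$ the last bundle has the quotient $\cL_\chi^p\otimes\lambda^c$.
\end{proof}

\begin{proof}[Proof of \ref{vanishing}]
By \ref{kostant} it suffices to show $H^0(Y,\cL_\nu)=0$ for finitely many weights $\nu$, each with $\langle\nu,\alpha^\vee\rangle<0$ for some $\alpha=\alpha_i$. Fix a dominant $\chi$ orthogonal to $\alpha$ and to no other positive root. Put $t=c/p$, with $c$ as in \ref{nef}. If $\cL_\nu$ has a nonzero section, then $(\cL_\nu\cdot\cL_{\chi+t\delta}^{\ell-1})\ge0$. Differentiating \ref{proportional} in the direction $\nu$, this becomes
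\[\sum_{\beta>0}\frac{\langle\nu,\beta^\vee\rangle}{\langle\chi+t\delta,\beta^\vee\rangle}\ \ge\ 0 .\]
The term $\beta=\alpha$ equals $p\langle\nu,\alpha^\vee\rangle/(c\langle\delta,\alpha^\vee\rangle)$, a fixed negative multiple of $p$. Every other term is at most $|\langle\nu,\beta^\vee\rangle|$. This bounds $p$ in terms of $\fg$ alone.
\end{proof}

\end{document}
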